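\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
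\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}

\title{Tensor Products and Tracial Rank without Amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\cA_1$ for the class of unital separable simple \CA s whose tensor product with the universal UHF-algebra has tracial rank at most one. Let $A$ and $B$ be arbitrary unital separable simple \CA s. We show that $A\otimes B\in\cA_1$ if and only if both $A$ and $B$ are in $\cA_1$. We also determine when $A\otimes B$ itself has tracial rank at most one. If it is infinite dimensional, this happens exactly when $A,B\in\cA_1$, the product has strict comparison, and the closure of the tracial image of its $K_0$-group is a vector space. On the way we prove that every unital separable simple \CA\ of finite tracial rank has tracial rank at most one. We do not assume amenability, exactness, $\cZ$-stability or the Universal Coefficient Theorem.
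\end{abstract}

\section{Introduction}

The tracial rank $TR(A)$ was introduced by Lin \cite{L1} as a tool for the Elliott program. For amenable \CA s satisfying the Universal Coefficient Theorem (UCT), classification was obtained under the hypothesis $TR(A)\le1$ in \cite{L2}, and later, for $\cZ$-stable algebras, under the hypothesis $TR(A\otimes Q)\le 1$, where $Q$ is the universal UHF-algebra (\cite{W1}, \cite{L3}). For $i=0,1$, let $\cA_i$ be the class of unital separable simple \CA s with $TR(A\otimes Q)\le i$. These classes reach well beyond the scope of classification. An algebra of tracial rank zero need not be amenable or exact \cite{Da}, and need not be $\cZ$-stable \cite{NW}.

Lin and Sun \cite{LS} asked which algebras can replace $Q$ in the definition of $\cA_1$. Their main result, \cite[Theorem 4.2]{LS}, concerns tracial approximation by a class $\cC$ of building blocks. It says that if $A\otimes B\in TA\cC$, where $B$ is amenable, satisfies the UCT and has $TR(B)\le1$, then $A\otimes F\in TA\cC$ for every unital simple infinite dimensional AF-algebra $F$. In the other direction, they used classification to show that, if $A$ and $B$ are amenable members of $\cA_1$ satisfying the UCT, then $A\otimes B\in\cA_1$, and that $TR(A\otimes B)\le1$ if moreover $B$ is infinite dimensional with $TR(B)\le 1$.

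In this paper we treat arbitrary pairs $A,B$ of unital separable simple \CA s. We first show that the three hypotheses on $B$ in the main result of \cite{LS} can be replaced by quasidiagonality. When the building blocks are quasidiagonal, as they are in all the examples of \cite{LS}, no hypothesis on $B$ is needed (Theorem \ref{Tcancel}). We then prove (Theorem \ref{Trational}) that
\[
A\otimes B\in\cA_i\quad\Longleftrightarrow\quad A\in\cA_i\ \text{ and }\ B\in\cA_i\qquad(i=0,1).
\]
Our main result, Theorem \ref{Tmain}, states that for infinite dimensional $A\otimes B$,
\[
TR(A\otimes B)\le1\iff TR(A\otimes B)<\infty\iff A,B\in\cA_1\ \text{ and }\ A\otimes B\in\cR .
\]
Here $\cR$ is the class of algebras with strict comparison for which the closure of the image of $K_0$ in the affine functions on the trace simplex is a linear subspace.

Taking $B=\C$, we find that the only finite values of the tracial rank of a unital separable simple \CA\ are $0$ and $1$. This problem is discussed in the introduction of \cite{L4}, where it is solved, by classification, for amenable algebras satisfying the UCT. We also find that the estimate $TR(A\otimes B)\le TR(A)+TR(B)$ of Hu, Lin and Xue \cite{HLX} can be replaced by the formula $TR(A\otimes B)=\max\{TR(A),TR(B)\}$ when both ranks are finite.

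The closest recent work concerns amenable algebras. Lin \cite{L5} has shown, without the UCT, that a unital separable simple finite amenable $\cZ$-stable \CA\ of real rank zero has tracial rank zero. Together with the solution of the Toms--Winter conjecture (\cite{EHSSTW}, \cite{OA}), this yields the amenable case of the rank zero part of our Theorem \ref{Tcrit}. The one-dimensional approximations of \cite{L5} are by cones, and do not give tracial rank at most one.

The proof of Theorem \ref{Tcrit} has two stages. The first produces matrix algebras which are central in the uniform tracial ultrapower (Proposition \ref{Pmcduff}). That real rank zero of this ultrapower leads to central sequences was discovered, in the amenable setting, in \cite{OA} and \cite{EHSSTW}; see \cite{Va} for an earlier case. We claim no credit for this principle. Since our algebras need not be amenable, we prove the version we need in full, using Connes' method of spectral projections \cite{Co} and a form of Popa's local quantization \cite{Po}. The second stage joins a chain of order zero maps into an interval algebra. Its antecedents are Gong's decomposition theorem \cite{Go}, the tracially large intervals of Strung and Winter \cite{SW}, and the passage from traces to norm approximations in \cite{MS} and \cite{W2}. No classification theorem is used in the proofs of our theorems.

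\section{Preliminaries}

\begin{df}
All tensor products are minimal. Let $A$ be a unital \CA\ with tracial state space $T(A)$. For $\tau\in T(A)$ we also write $\tau$ for $\tau\otimes\Tr$ on $M_n(A)=A\otimes M_n$, and we put $\tau_n=\tau/n$. Let $E_n=\id\otimes\tr_n\colon M_n(A)\to A$, where $\tr_n$ is the normalized trace. Thus $\tau_n=\tau\circ E_n$.

For positive elements, $a\lesssim b$ denotes Cuntz subequivalence, $\Her(b)$ is the hereditary \SCA\ generated by $b$, and $d_\tau(a)=\lim_k\tau(a^{1/k})$. If $a\lesssim b$ and $\eta>0$, then $(a-\eta)_+=x^*x$ for some $x$ with $xx^*\in\Her(b)$ (see \cite[Section 2]{R1}). A unital simple \CA\ $A$ has \emph{strict comparison} if $T(A)\ne\emptyset$ and, for $a,b\in M_n(A)_+$, we have $a\lesssim b$ whenever $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$.

If $A$ is unital, simple and infinite dimensional, then for every $L$ it contains $L$ non-zero, mutually orthogonal, Cuntz equivalent positive elements. Each such element $a$ satisfies $a\otimes 1_L\lesssim 1$ and $d_\tau(a)\le1/L$.
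\end{df}

\begin{df}
Let $\cF\subset A$ be finite and let $\ep>0$. A \SCA\ $C\subset A$ with unit $p\neq0$ is an \emph{$(\cF,\ep)$-approximation} if
\[
\|px-xp\|<\ep\quad\text{and}\quad \dist(pxp,C)<\ep\qquad(x\in\cF).
\]
Let $\cC$ be a class of unital \CA s. For a unital separable simple $A$, we write $A\in TA\cC$ if, for all $\cF$, $\ep$ and $a\in A_+\setminus\{0\}$, there is an $(\cF,\ep)$-approximation $C\in\cC$ with $1-1_C\lesssim a$.

Let $\cH_k$ be the class of finite direct sums of algebras $PM_m(C(X))P$, where $X$ is a connected finite CW complex of dimension at most $k$ and $P$ is a projection. Put $\cH=\bigcup_k\cH_k$. Then $TR(A)\le k$ means $A\in TA\cH_k$. Let $\cI_0$ be the class of finite dimensional \CA s, and $\cI_1$ the class of finite direct sums of algebras $M_r$ and $C([0,1],M_r)$. For $i=0,1$, we have $TR(A)\le i$ if and only if $A\in TA\cI_i$ (\cite[Theorem 7.1]{L1}).

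In the definition of $\cA_i$ one may equivalently use all UHF-algebras of infinite type in place of $Q$ (\cite{LN}, \cite[Theorem 3.4]{LS}).
\end{df}

\begin{df}\label{DR}
Let $G(A)$ be the uniform closure of the image of $K_0(A)$ in the space $\Aff T(A)$ of continuous real affine functions on $T(A)$. Let $\cR$ be the class of unital separable simple \CA s $A$ with strict comparison for which $G(A)$ is a linear subspace of $\Aff T(A)$.

If $A\in\cR$, then $A$ is infinite dimensional and $M_n(A)\in\cR$. Moreover,
\begin{equation}\label{proj}
\parbox{0.85\textwidth}{every $f\in G(A)$ with $0<f<1$ is a uniform limit of functions $\tau\mapsto\tau(e)$, where $e$ is a projection in $A$.}
\end{equation}
Indeed, approximate $f$ by a function $\tau(p)-\tau(q)$ with values in $(0,1)$. By strict comparison we may assume that $q\le p$, and then $p-q\lesssim1$.
\end{df}

\noindent\textbf{Notations:}
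Order zero maps are completely positive and contractive. An order zero map $\phi\colon D\to A$, with $D$ finite dimensional, has the form $\phi(x)=\pi(x)\phi(1)=\phi(1)\pi(x)$ for a \emph{supporting homomorphism} $\pi\colon D\to A^{**}$, where $\pi(1)$ is the support projection of $\phi(1)$ \cite{WZ}. Such maps lift to order zero maps along surjections, because the cone over $D$ is projective \cite{Lo}.

Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $A_\omega$ be the norm ultrapower of $A$, and let $A^\omega$ be the quotient of $\ell^\infty(A)$ by the sequences with $\lim_\omega\sup_{\tau\in T(A)}\tau(x_i^*x_i)=0$. Then $M_n(A^\omega)=M_n(A)^\omega$. On $A^\omega$, the letter $\tau$ always denotes a \emph{limit trace} $(x_i)\mapsto\lim_\omega\tau^{(i)}(x_i)$ with $\tau^{(i)}\in T(A)$. Put $\|x\|_{1,\tau}=\tau(|x|)$ and $\|x\|_{2,\tau}=\tau(x^*x)^{1/2}$. The supremum of $\|x\|_{1,\tau}$, $\|x\|_{2,\tau}$ or $|\tau(x)|$ over limit traces is the limit along $\omega$ of the corresponding suprema for $x_i$ over $T(A)$. Unless a trace has been fixed, a formula containing $\tau$ is asserted for all $\tau$.

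By the \emph{diagonal argument} we mean \cite[Lemma 3.1]{KR}: countably many conditions on finitely many contractions in $A^\omega$, each asserting that such a supremum vanishes, can be satisfied exactly if every finite set of them can be satisfied approximately. We also use that, for unital separable $A$ with $T(A)\neq\emptyset$, the map $A_\omega\cap A'\to A^\omega\cap A'$ is surjective (\cite[Propositions 4.5 and 4.6]{KR}).

\medskip
We need the following results of Lin. None of them requires amenability.

\begin{thm}\label{TLin}
Let $A$ be a unital separable simple \CA\ with $TR(A)\le k$.

{\rm(a)} $TR(qM_n(A)q)\le k$ for every non-zero projection $q\in M_n(A)$ {\rm(\cite[Section 5]{L1})}.

{\rm(b)} $A$ has strict comparison {\rm(\cite[Sections 3, 5 and 6]{L4})}.

{\rm(c)} If $k\le1$ and $A$ is infinite dimensional, then $A$ is tracially approximately divisible {\rm(\cite[Theorem 5.4]{L2})}. In particular, for every $n$, finite $\cF\subset A$ and $\ep>0$, there is a homomorphism $\theta\colon M_n\to A$ with $\tau(1-\theta(1))<\ep$ and $\|[\theta(z),x]\|\le\ep\|z\|$ for $z\in M_n$ and $x\in\cF$.
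\end{thm}

\begin{prop}\label{PR}
Every unital separable simple infinite dimensional \CA\ $A$ of finite tracial rank belongs to $\cR$.
\end{prop}

\begin{proof}
By Theorem \ref{TLin}(b), it suffices to show that the closed group $G(A)$ is divisible by $2$. Let $TR(A)\le k$, let $q\in M_n(A)$ be a non-zero projection and let $L>2k$. The algebra $qM_n(A)q$ contains mutually orthogonal positive elements $a_1,\dots,a_L$ and finitely many $x_{il}$ with $\sum_lx_{il}^*a_ix_{il}=q$ for each $i$. Take a sufficiently good approximation $C\in\cH_k$ for these elements, with $\tau(q-1_C)\le\tau(q)/L$. Orthogonality of positive elements is a stable relation, so $C$ contains $L$ mutually orthogonal full positive elements. Hence the vector bundle defining any summand of $C$ has rank $r\ge L>2k$, and so has a trivial subbundle of rank $\lfloor r/2\rfloor$. These subbundles give a projection $e\in C$ with $|\tau(e)-\tau(q)/2|\le\tau(q)/L$. Let $L\to\infty$.
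\end{proof}

\section{Tensor with quasidiagonal \CA s}

\begin{df}\label{DC}
In this section $\cC$ is a class as in \cite[Definition 3.1]{LS}. That is, $\cC$ consists of unital separable amenable \CA s, and: (1) it contains $\cI_0$; (2) it is closed under tensoring with members of $\cI_0$; (3) its members are weakly semiprojective; (4) it is closed under passing to unital hereditary \SCA s; (5) any finite subset of a quotient of a member of $\cC$ is arbitrarily close to a \SCA\ of that quotient which belongs to $\cC$.

In (5) the subalgebra can be taken to contain the unit of the quotient, since it can be taken to contain an invertible element. The examples in \cite{LS} are $\cI_0$, $\cI_1$ and the class of mapping tori used in \cite{GLN}. All three consist of subhomogeneous, hence quasidiagonal, algebras.
\end{df}

Recall that a unital separable simple \CA\ $B$ is quasidiagonal if and only if there is an asymptotically multiplicative sequence of unital completely positive maps $\psi_i\colon B\to M_{n_i}$.

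\begin{lem}\label{Lcancel}
Let $A$ and $B$ be unital separable simple \CA s such that $B$ is quasidiagonal and $A\otimes B\in TA\cC$. Let $\cF\subset A$ be finite, $\ep>0$ and $a\in A_+\setminus\{0\}$. Then there are $n$ and an $(\cF\otimes1_n,\ep)$-approximation $C\subset A\otimes M_n$ with $C\in\cC$ and $1-1_C\lesssim a\otimes1_n$.
\end{lem}

\begin{proof}
Choose an $(\cF\otimes1_B,\ep)$-approximation $C_0\in\cC$ in $A\otimes B$ whose unit $p_0$ satisfies $1-p_0\lesssim a\otimes1_B$. Since $1-p_0$ is a projection, it equals $w^*(a\otimes1_B)w$ for some $w$.

With $\psi_i$ as above, the maps $\Phi_i=\id_A\otimes\psi_i$ are unital and completely positive on $A\otimes B$ (\cite[Theorem 3.5.3]{BO}). They are asymptotically multiplicative on elementary tensors, and hence everywhere. So they induce a unital homomorphism
\[
\Phi\colon A\otimes B\to \prod_i(A\otimes M_{n_i})\Big/\bigoplus_i(A\otimes M_{n_i}),
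\]
which is injective because $A\otimes B$ is simple. By (3), $\Phi|_{C_0}$ lifts to homomorphisms $h_i\colon C_0\to A\otimes M_{n_i}$. The projection $p_i=h_i(p_0)$ is non-zero for infinitely many $i$.

Note that $\Phi_i(x\otimes1_B)=x\otimes1_{n_i}$ for $x\in A$. Therefore, for a large $i$ with $p_i\ne0$, the algebra $h_i(C_0)$ is an $(\cF\otimes1_{n_i},\ep)$-approximation and
\[
\|\Phi_i(w)^*(a\otimes1_{n_i})\Phi_i(w)-(1-p_i)\|<1 .
\]
This gives $1-p_i\lesssim a\otimes1_{n_i}$. By (5), we may replace $h_i(C_0)$ by a subalgebra $C\in\cC$ with the same unit.
\end{proof}

\begin{thm}\label{Tcancel}
Let $A$ and $B$ be unital separable simple \CA s with $A\otimes B\in TA\cC$. Suppose either that $B$ is quasidiagonal or that every member of $\cC$ is quasidiagonal. Then $A\otimes F\in TA\cC$ for every unital simple infinite dimensional AF-algebra $F$.
\end{thm}

\begin{proof}
The second hypothesis implies the first. Indeed, let $\mathcal G\subset B$ be finite. Take a good approximation $C\in\cC$, with unit $p$, for the elements $1\otimes y$, $y\in\mathcal G$, and choose $c_y\in C$ close to $p(1\otimes y)p$. There is a unital completely positive map $\psi\colon C\to M_n$ which is almost multiplicative on the $c_y$. Extend it to $p(A\otimes B)p$ by Arveson's theorem. Then $y\mapsto\psi(p(1\otimes y)p)$ is unital, completely positive and almost multiplicative on $\mathcal G$.

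So let $B$ be quasidiagonal. We claim that $A\otimes Q\in TA\cC$. It is enough to consider a finite set and a non-zero positive element which lie in $A\otimes M_k$, for a unital subalgebra $M_k\subset Q$. By \cite[Proposition 3.2 and Remark 3.3]{LS}, matrix algebras over members of $TA\cC$ are in $TA\cC$. Hence Lemma \ref{Lcancel} applies to $A\otimes M_k$ and $B$. It gives the required approximation in some $A\otimes M_k\otimes M_n$. The inclusion $M_k\subset Q$ extends to a unital embedding of $M_k\otimes M_n$, which proves the claim.

Finally, \cite[Theorem 3.4]{LS} states that $A\otimes Q\in TA\cC$ implies $A\otimes F\in TA\cC$ for all $F$ as in the statement.
\end{proof}

Taking $B=\C$ recovers the fact that $TR(A)\le i$ implies $A\in\cA_i$.

\begin{rem}
For a general class $\cC$, some hypothesis on $B$ is needed. Let $\cC$ consist of the finite direct sums of matrix algebras and copies of $\mathcal O_2$. Let $A$ be an amenable member of $\cA_1\setminus\cA_0$. Then $A\otimes\mathcal O_2\cong\mathcal O_2$ by \cite{KP}, so this algebra is in $TA\cC$. But $A\otimes Q$ is finite, so it contains no copy of $\mathcal O_2$, and hence is not in $TA\cC$.
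\end{rem}

\section{Criteria for tracial rank at most one}

Lemma \ref{Lcancel} gives approximations in matrix algebras over $A$. In this section we move such approximations into $A$ and reduce their dimension to one.

\begin{df}\label{DH}
A unital simple \CA\ $A$ with $T(A)\ne\emptyset$ has \emph{property} (H) if, for every finite $\cF\subset A$ and $\ep>0$, there are $n$ and an $(\cF\otimes1_n,\ep)$-approximation $C\subset M_n(A)$ with $C\in\cH$ and $\tau_n(1-1_C)<\ep$.

No bound is placed on the dimension of the spectrum of $C$. An infinite dimensional algebra of finite tracial rank has (H), with $n=1$. An infinite dimensional member of $\cA_1$ has (H) by Lemma \ref{Lcancel} with $B=Q$.
\end{df}

The first lemma is a variant of the usual realization of ranks by step functions; compare \cite{BPT}.

\begin{lem}\label{Lrank}
Let $A\in\cR$, let $\dt>0$, and let $b_1,\dots,b_J,h\in A$ be positive contractions with $\sum_j\tau(b_j)\le d_\tau(h)$. Then there are mutually orthogonal positive contractions $q_1,\dots,q_J\in\Her(h)$ with
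\[
\tau(b_j)-\dt\le\tau(q_j)\le d_\tau(q_j)\le\tau(b_j).
\]
In particular, $\tau(q_j-q_j^2)\le\dt$. If $J=2$ and $b_1=b_2$, we can arrange that $q_1=z^*z$ and $q_2=zz^*$ for some $z\in\Her(h)$.
\end{lem}

\begin{proof}
Let $N>\max\{1,2/\dt\}$. By \eqref{proj} and strict comparison, $A$ contains matrix units $(e_{il})_{i,l=1}^N$ such that $e=\sum_ie_{ii}$ satisfies $\tau(1-e)<1/N$. Put $b_j'=N^{-1}\sum_ie_{1i}b_je_{i1}$. This is a positive contraction in $e_{11}Ae_{11}$, and $N\tau(b_j')=\tau(eb_j)$. Let
\begin{equation}\label{steps}
f_l(t)=\min\{1,(Nt-l)_+\},
\end{equation}
and put $w_j=\bigoplus_{l=1}^Nf_l(b_j')$. Since $\sum_{l=1}^Nf_l(t)\ge Nt-1$ on $[0,1]$,
\[
\tau(w_j)\ge\tau(eb_j)-\tau(e_{11})\ge\tau(b_j)-2/N .
\]
For $t>0$, fewer than $Nt$ of the numbers $f_1(t),\dots,f_N(t)$ are non-zero. Hence $d_\tau(w_j)\le\tau(b_j)$, and the inequality is strict if $w_j\ne0$, because $\tau$ is faithful. By strict comparison, $w=\bigoplus_jw_j\lesssim h$.

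For a small $\eta>0$, write $(w-\eta)_+=x^*x$ with $xx^*\in\Her(h)$, where $x=(x_1,\dots,x_J)$ and $x_j\in M_{1,N}(A)$. Then $x_i^*x_j=0$ for $i\ne j$, and the elements $q_j=x_jx_j^*$ are as required. If $b_1=b_2$, the polar decompositions $x_j=v_j|x_j|$ have $|x_1|=|x_2|$, and we take $z=v_2|x_1|v_1^*$.
\end{proof}

Next we replace a homogeneous approximation by chains of order zero maps.

\begin{lem}\label{Lchain}
Suppose that $A$ has {\rm(H)}. Let $\cF\subset A$ be finite and let $\ep>0$. Then there are an integer $n$, mutually orthogonal projections $p_1,\dots,p_S\in M_n(A)$, an algebra
\[
D=\bigoplus_{s=1}^S\bigoplus_{j=1}^{J_s}M_{r_s}
\]
with minimal central projections $1_{s,j}$, non-zero elements $h_{s,j}\in M_n(A)_+$, and elements $m(x)=(m_{s,j}(x))\in D$ for $x\in\cF$, such that:

{\rm(a)} $\sum_jh_{s,j}=p_s$ and $\sum_s\tau_n(p_s)>1-\ep$;

{\rm(b)} $\|m_{s,j}(x)-m_{s,j+1}(x)\|<\ep$ for $1\le j<J_s$;

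{\rm(c)} for every $N$ there is an order zero map $\phi\colon D\to M_{nN}(A)$ with
\[
\tau_{nN}(\phi(1_{s,j}))\ge\tau_n(h_{s,j})-2/N,\qquad
|(x\otimes1)\phi(1)-\phi(m(x))|^2\le\ep^2\phi(1)^2\quad(x\in\cF).
\]
\end{lem}

\begin{proof}
By (H), there are $C=\bigoplus_sC_s\in\cH$ in some $M_n(A)$, with unit $p=\sum_sp_s$, and $c_x\in C$ such that $\tau_n(1-p)<\ep$ and $\|(x\otimes1)p-c_x\|<\ep/2$. Here $C_s$ has connected spectrum $X_s$, and its irreducible representations have dimension $r_s$.

Fix $s$ and omit it from the notation. The surjective homomorphisms $\sigma\colon C_s\to M_r$ form a fibre bundle $Y$ over $X$ with fibre $\operatorname{Aut}(M_r)$. So $Y$ is connected. For each $\sigma\in Y$, choose a trivialization of $C_s$ over an open neighbourhood $U_\sigma$ of the base point of $\sigma$, in which $\|c_x(\xi)-\sigma(c_x)\|<\ep/2$ for $\xi\in U_\sigma$ and $x\in\cF$. Finitely many $U_\sigma$ cover $X$. Since $Y$ is connected, the corresponding points of $Y$ can be included in a finite sequence $\sigma_1,\dots,\sigma_J$, possibly with repetitions, such that $m_j(x)=\sigma_j(c_x)$ satisfies (b). Choose a partition of unity $(h_j)$ on $X$ in which $h_j$ is non-zero and has compact support in $U_{\sigma_j}$. Regard the $h_j$ as central elements of $C_s$. Then (a) holds.

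Given $N$, let $h_{jl}(\xi)$, for $1\le l\le N$, be the length of
\[
\Big[N\sum_{i<j}h_i(\xi),\ N\sum_{i\le j}h_i(\xi)\Big]\cap[l-1,l],
\]
and put $g_{jl}=(2h_{jl}-1)_+$. Since $\sum_jh_{jl}=1$, the functions $g_{1l},\dots,g_{Jl}$ are mutually orthogonal. For fixed $j$ and $\xi$, all but two of the numbers $h_{jl}(\xi)$ are $0$ or $1$, and their sum is $Nh_j(\xi)$. Hence $\sum_lg_{jl}\ge Nh_j-2$.

On the $j$-th summand define $\phi(z)=\operatorname{diag}(g_{j1}z,\dots,g_{jN}z)\in C_s\otimes M_N$, using the trivialization over $U_{\sigma_j}$. Doing this for all $s$ gives an order zero map with the stated trace estimate. A pointwise computation shows that
\[
|(c_x\otimes1_N)\phi(1)-\phi(m(x))|^2\le(\ep/2)^2\phi(1)^2 .
\]
The same bound holds for $|(x\otimes1_{nN}-c_x\otimes1_N)\phi(1)|^2$. Now (c) follows from $|a+b|^2\le2|a|^2+2|b|^2$.
\end{proof}

The next three statements take place in $A^\omega$. Part (b) below is known in greater generality (see \cite{FL} and \cite{EHSSTW}).

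\begin{lem}\label{Lultra}
Let $A\in\cR$ and $\cM=A^\omega$.

{\rm(a)} If $h,h^+\in\cM$ are positive contractions with $h^+h=h$, there is a homomorphism $\theta\colon M_2\to\cM$ with $h^+\theta(1)=\theta(1)$ and $\tau(\theta(1))=\tau(h)$. In particular, every projection in $\cM$ has the form $\theta(1)$.

{\rm(b)} $\cM$ has real rank zero.

\noindent
Now let $f\in\cM$ be a projection, let $Z\subset f\cM f$ be finite and let $\dt>0$.

{\rm(c)} $f$ is a finite sum of orthogonal projections $g$ with $\dist(gzg,\C g)<\dt$ for $z\in Z$.

{\rm(d)} For $\lambda\in[0,1]$ there is a projection $e\le f$ with $|\tau(ez)-\lambda\tau(z)|<\dt$ for $z\in Z$.
\end{lem}

\begin{proof}
(a) The elements $h$ and $1-h^+$ are orthogonal, so $h$ and $h^+$ have positive contractive lifts with $h_i^+h_i=h_i$. Apply Lemma \ref{Lrank} to $h_i$, with $b_1=b_2=h_i/2$ and tolerance $1/i$. The resulting elements $z_i$ define a partial isometry in $\cM$ with orthogonal initial and final projections. It generates $\theta$. For the last assertion take $h=h^+$.

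(b) Let $a\in\cM$ be a positive contraction and fix $N$. With $f_l$ as in \eqref{steps}, put $a_l=f_l(a)$ for $-1\le l\le N$. Then $a_{-1}=1$, $a_N=0$, $a_{l-1}a_l=a_l$ and $\sum_{l=0}^{N-1}a_l=Na$. There are projections $0=q_N\le\dots\le q_0$ with $a_{l-1}q_l=q_l$ and $\tau(q_l)=\tau(a_l)$. Indeed, given $q_{l+1}$, apply (a) to $h=a_l-q_{l+1}$ and $h^+=a_{l-1}-q_{l+1}$, and put $q_l=q_{l+1}+\theta(1)$.

Both $q_l$ and $a_l$ lie below $a_{l-1}$, so $\|q_l-a_l\|_{1,\tau}\le2\tau(a_{l-1}-a_l)$. Hence the positive contraction $b_N=N^{-1}\sum_{l=0}^{N-1}q_l$, which has finite spectrum, satisfies $\|a-b_N\|_{1,\tau}\le2/N$. For fixed $K$, write $b_N=b_N'+y_N/K$, where $b_N'$ is self-adjoint with spectrum in $\{0,1/K,\dots,1\}$ and $\|y_N\|\le1$. Letting $N\to\infty$, the diagonal argument gives an exact decomposition $a=b'+y/K$ of the same kind.

(c) We may assume that $Z$ consists of self-adjoint elements. For one element, use a finite spectrum approximation in $f\cM f$. For the next element, repeat this in each of the corners obtained, and so on. The earlier estimates pass to subprojections.

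(d) We may assume that $\lambda$ is a dyadic rational. Apply (c) with $\dt/3$. By (a), each $g$ has a subprojection $e_g$ with $\tau(e_g)=\lambda\tau(g)$. Then $|\tau(e_gz)-\lambda\tau(gz)|\le(2\dt/3)\tau(g)$ for $z\in Z$. Take $e=\sum_ge_g$.
\end{proof}

We will use the following inequality. Let $b$ be a positive finite rank operator and $u$ a unitary on a Hilbert space, and let $\chi_s$ be the indicator function of $(s,\infty)$. Then, in the Schatten norms,
\begin{equation}\label{connes}
\int_0^\infty\|[\chi_s(b),u]\|_2^2\,ds\le 2\|b^{1/2}\|_2\,\|[b^{1/2},u]\|_2\le2\big(\Tr(b)\,\|[b,u]\|_1\big)^{1/2}.
\end{equation}
The first estimate is due to Connes and the second is the Powers--St\o rmer inequality; see \cite[Section 1.2]{Co}.

\begin{lem}\label{Ltile}
Let $A\in\cR$ have {\rm(H)} and let $\cM=A^\omega$. Let $\cF\subset A$ be a finite set of unitaries and let $0<\eta<1$. Then there are finitely many \SCA s $B_k\subset\cM$ with units $P_k$, and numbers $\lambda_k\in(0,1]$ and $c_k\ge0$, such that:

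{\rm(a)} $\sum_k\lambda_kP_k\le1$, \ $\sum_k\lambda_k\tau(P_k)\ge1-\eta$ \ and \ $\sum_k\lambda_kc_k\tau(P_k)\le\eta$;

{\rm(b)} $\|[q,u]\|_{1,\tau}\le c_k\tau(q)$ for all projections $q\in B_k$ and all $u\in\cF$;

{\rm(c)} for every $k$, $\lambda\in[0,1]$, finite $Z\subset\cM$ and $\dt>0$, there is a homomorphism $\theta\colon M_2\to B_k$ with $|\tau(\theta(1)z)-\lambda\tau(P_kz)|<\dt$ for $z\in Z$.
\end{lem}

\begin{proof}
We may assume that $\cF=\cF^*$. Choose $\ep>0$ with $4\ep\le\eta$ and $14|\cF|\sqrt\ep\le\eta^2$. Apply Lemma \ref{Lchain} with $N$ large, and rename $nN$ as $n$. We obtain an order zero map $\phi\colon D\to M_n(A)$ with $\tau_n(\phi(1))\ge1-2\ep$. By Lemma \ref{Lchain}(c), its supporting homomorphism satisfies $\|(u\otimes1-\pi(m(u)))\pi(1)\|\le\ep$ for $u\in\cF$.

For each summand of $D$, with matrix units $e_{il}$, apply Lemma \ref{Lrank} in $M_n(A)$ with $J=1$, $b_1=h=\phi(e_{11})$ and tolerance $1/\nu$. Call the resulting element $q_\nu$. The sequences $(\pi(e_{i1})q_\nu\pi(e_{1l}))_\nu$ lie in $M_n(A)$ and define a homomorphism $\psi\colon D\to M_n(\cM)$ with
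\begin{equation}\label{psi}
\tau_n(\psi(1))\ge1-2\ep,\qquad\|(u\otimes1)\psi(1)-\psi(m(u))\|\le\ep\quad(u\in\cF).
\end{equation}

Fix a summand $M_r$ of $D$ and put $f_{il}=\psi(e_{il})$. For $1\le\alpha\le n$, let $x_{\alpha i}\in M_{1,n}(\cM)$ be the $\alpha$-th row of $f_{i1}$. Apply Lemma \ref{Lultra}(c) in $M_n(\cM)$ to $f_{11}$ and the elements $x_{\alpha i}^*zx_{\beta l}$, where $z\in\cF\cup\{1\}$. The tolerance will be specified below. Fix one of the resulting non-zero projections $g\le f_{11}$, and put
\[
R=gM_n(\cM)g,\qquad \tilde g=\sum_if_{i1}gf_{1i}.
\]

We first pass to a Hilbert space. Choose a state $\sigma$ of $R$. Let $H$ be the Hilbert space obtained from $M_{1,n}(\cM)g$ with the form $\langle x,y\rangle=\sigma(y^*x)$. The algebra $\cM$ acts on $H$ by left multiplication. Let $\mathbf X$ be the row $(n^{-1/2}x_{\alpha i}g)_{\alpha,i}$, and let $X\colon\C^{nr}\to H$ send the standard basis to the entries of this row. Then $\mathbf X\mathbf X^*=E_n(\tilde g)$, and $X^*zX$ is obtained by applying $\sigma$ to the entries of $\mathbf X^*z\mathbf X\in M_{nr}\otimes R$. Thus, for any prescribed $\dt_0>0$, we can choose the tolerance so that
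\begin{equation}\label{gram}
\|\mathbf X^*z\mathbf X-X^*zX\otimes g\|\le\dt_0\qquad(z\in\cF\cup\{1\}).
\end{equation}

The elements $f_{i1}g$, $1\le i\le r$, define orthonormal vectors in $H\otimes\C^n$. Let $\Pi$ be the projection onto their span. By \eqref{psi}, $\|(1-\Pi)(u\otimes1)\Pi\|\le\ep$ for $u\in\cF$. So $\|[\Pi,u\otimes1]\|_1\le2r\ep$. The operator $b=XX^*=(\id\otimes\tr_n)(\Pi)$ is a positive contraction of rank at most $nr$, with
\[
\Tr(b)=r/n,\qquad\|[b,u]\|_1\le2\ep r/n .
\]
Put $s_0=\ep/n^2$ and write
\[
(b-s_0)_+=\int_{s_0}^1\chi_s(b)\,ds=\sum_l\mu_lS_l ,
\]
where the $S_l$ are the finitely many non-zero projections $\chi_s(b)$ with $s>s_0$, and $\mu_l\in(0,1]$. Let $d_l$ be the rank of $S_l$. By the choice of $s_0$ and by \eqref{connes},
\begin{equation}\label{layers}
(1-\ep)\frac rn\le\sum_l\mu_ld_l\le\frac rn,\qquad
\sum_l\mu_l\|[S_l,u]\|_2^2\le3\sqrt\ep\,\frac rn .
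\end{equation}

We now return to $\cM$. Let $V_l\colon\C^{d_l}\to H$ be an isometry onto $S_lH$. Put $T_l=X^*b^{-1}V_l$, the inverse being taken on the range of $b$. Then $XT_l=V_l$, $\|T_l\|^2\le1/s_0$ and $\sum_l\mu_lT_lT_l^*\le X^*b^{-1}X\le1$. By \eqref{gram}, the row $Y_l'=\mathbf XT_l$ satisfies
\[
\|(Y_l')^*zY_l'-V_l^*zV_l\otimes g\|\le\dt_0/s_0\qquad(z\in\cF\cup\{1\}).
\]
Choose $\dt_0$, depending only on $\ep$ and $n$, so small that $Y_l=Y_l'|Y_l'|^{-1}$ is defined and satisfies
\begin{equation}\label{Y}
Y_l^*Y_l=1_{d_l}\otimes g,\qquad Y_lY_l^*\le(1+\ep)Y_l'(Y_l')^*,\qquad\|Y_l^*uY_l-V_l^*uV_l\otimes g\|\le\ep .
\end{equation}
Then $\kappa_l(y)=Y_l(1\otimes y)Y_l^*$ is an injective homomorphism $R\to\cM$ with $\tau(\kappa_l(y))=d_l\tau(y)$. Put $B_l=\kappa_l(R)$, $P_l=\kappa_l(g)$ and $\lambda_l=\mu_l/(1+\ep)$. Since $\tau_n(\tilde g)=(r/n)\tau(g)$, we have
\begin{equation}\label{mass}
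\sum_l\lambda_lP_l\le E_n(\tilde g),\qquad\sum_l\lambda_l\tau(P_l)\ge\frac{1-\ep}{1+\ep}\,\tau_n(\tilde g).
\end{equation}

Let $q=\kappa_l(e)$ be a projection and let $u\in\cF$. By \eqref{Y}, $\|quq\|_{2,\tau}^2\ge(\|S_luS_l\|_2^2-2\ep d_l)\tau(e)$. Hence
\[
\|[q,u]\|_{2,\tau}^2=2\tau(q)-2\|quq\|_{2,\tau}^2\le\big(d_l^{-1}\|[S_l,u]\|_2^2+4\ep\big)\tau(q).
\]
In the GNS representation of $\tau$, the support of $|[q,u]|$ lies under $q\vee u^*qu$. So $\|[q,u]\|_{1,\tau}^2\le2\tau(q)\|[q,u]\|_{2,\tau}^2$, and (b) holds with
\[
c_l^2=2\sum_{u\in\cF}\big(d_l^{-1}\|[S_l,u]\|_2^2+4\ep\big).
\]
By \eqref{layers},
\begin{equation}\label{energy}
\sum_l\lambda_lc_l^2\tau(P_l)\le14|\cF|\sqrt\ep\,\tau_n(\tilde g)\le\eta^2\tau_n(\tilde g).
\end{equation}
For $z\in\cM$ we have $\tau(\kappa_l(y)z)=\tau(y\tilde z)$, where $\tilde z\in R$ is the sum of the diagonal entries of $Y_l^*zY_l$. So (c) follows from parts (d) and (a) of Lemma \ref{Lultra}, applied in $M_n(\cM)$.

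Finally, let $k$ run over all choices of a summand of $D$, a projection $g$ and an index $l$. The projections $\tilde g$ add up to $\psi(1)$. The first two assertions of (a) follow from \eqref{psi} and \eqref{mass}. The third follows from \eqref{energy} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{Pmcduff}
Let $A\in\cR$ have {\rm(H)}. Then for every $n$ there is a unital homomorphism $M_n\to A^\omega\cap A'$.
\end{prop}

\begin{proof}
Put $\cM=A^\omega$. Let $\Gamma\subset M_2$ be the group of order $8$ generated by two anticommuting self-adjoint unitaries. It contains $-1$. The \emph{defect} of a map $W$ from $\Gamma$ to the unitaries of $\cM$ is the supremum of $\|W(\gamma)W(\gamma')-W(\gamma\gamma')\|_{1,\tau}$ over $\gamma$, $\gamma'$ and $\tau$.

\emph{Claim.} For $0<t<1$ and every unital separable \SCA\ $S\subset\cM$, there is a map $W$ from $\Gamma$ to the unitaries of $\cM\cap S'$, of defect at most $20t^{3/2}$, with
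\begin{equation}\label{claim}
|\tau(W(-1)z)-(1-2t)\tau(z)|\le10t^{3/2}\|z\|\qquad(z\in S).
\end{equation}

We first prove an approximate version. Let $\cF\subset A$ be a finite set of unitaries, let $Z_0\subset A$ be a finite set of contractions containing $1$, and let $0<\eta<1$. Take $B_k,P_k,\lambda_k,c_k$, for $1\le k\le K$, from Lemma \ref{Ltile}. Choose $\dt>0$ with $\dt\sum_k(1+c_k)<\min\{t^2,\eta\}$.

Put $W_0(\gamma)=1$. Given $W_{k-1}$, put $w_k(\gamma)=W_{k-1}(\gamma)-1$. By Lemma \ref{Ltile}(c), choose $\theta_k\colon M_2\to B_k$ such that $q_k=\theta_k(1)$ satisfies
\begin{equation}\label{thin}
|\tau(q_kz)-t\lambda_k\tau(P_kz)|<\dt\quad\text{for } z\in Z_0\cup\{|w_k(\gamma)|^2:\gamma\in\Gamma\}.
\end{equation}
The map $\gamma\mapsto1+\theta_k(\gamma-1)$ is a unitary representation of $\Gamma$. Put
\[
W_k(\gamma)=W_{k-1}(\gamma)\big(1+\theta_k(\gamma-1)\big),\qquad W=W_K .
\]

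Fix $\tau$ and work in the von Neumann algebra generated by its GNS representation. By \eqref{thin}, $\sum_k\tau(q_k)\le2t$, so $\bar q=\bigvee_kq_k$ has trace at most $2t$. Each $w_k(\gamma)$ is normal and satisfies $|w_k(\gamma)|^2\le4\bar q$. By \eqref{thin} and the inequality $\sum_k\lambda_kP_k\le1$,
\[
\sum_k\tau(q_k|w_k(\gamma)|^2)\le4t\sum_k\lambda_k\tau(P_k\bar q)+t^2\le9t^2 .
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{overlap}
\sum_k\|q_kw_k(\gamma)\|_{1,\tau}\le(2t\cdot9t^2)^{1/2}\le5t^{3/2},\qquad\sum_k\|w_k(\gamma)q_k\|_{1,\tau}\le5t^{3/2}.
\end{equation}

In passing from $k-1$ to $k$, the quantity $\|W_k(\gamma)W_k(\gamma')-W_k(\gamma\gamma')\|_{1,\tau}$ increases by at most
\[
\|[\theta_k(\gamma-1),w_k(\gamma')]\|_{1,\tau}\le2\|q_kw_k(\gamma')\|_{1,\tau}+2\|w_k(\gamma')q_k\|_{1,\tau}.
\]
So $W$ has defect at most $20t^{3/2}$. Next,
\[
W(-1)=1-2\sum_kq_k-2\sum_kw_k(-1)q_k .
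\]
By \eqref{thin}, \eqref{overlap} and Lemma \ref{Ltile}(a), the left side of \eqref{claim} is at most $10t^{3/2}+4\eta$ for $z\in Z_0$. Finally, $\gamma-1$ is a combination of two orthogonal projections with coefficients of modulus at most $2$. So Lemma \ref{Ltile}(b) gives
\[
\|[W(\gamma),u]\|_{1,\tau}\le2\sum_kc_k\tau(q_k)\le4\eta\qquad(u\in\cF).
\]

The $W(\gamma)$ are products of unitaries with finite spectrum, so they lift to sequences of unitaries. A suitable term of these sequences is a map from $\Gamma$ to the unitaries of $A$ which satisfies the three estimates just obtained for all $\tau\in T(A)$, with a further error of at most $\eta$.

Now represent a dense sequence in the unit ball of $S$ by sequences of contractions $(z_i^{(m)})_i$, $m\ge 1$. At the coordinate $i$, use the preceding paragraph with $Z_0=\{1,z_i^{(1)},\dots,z_i^{(i)}\}$ and $\eta=1/(i+1)$. Choose $\cF$ so that each element of $Z_0$ is half the sum of four elements of $\cF$. The resulting sequence of maps proves the Claim.

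Apply the Claim $N$ times with $t=1/N$, each time adjoining the range of the previous map to $S$. The $N$ maps have mutually commuting ranges. Their product $W$ therefore has defect at most $20N^{-1/2}$, and satisfies
\[
|\tau(W(-1)z)-(1-2/N)^N\tau(z)|\le10N^{-1/2}\|z\|\qquad(z\in S).
\]
By the diagonal argument, there is a unitary representation $W$ of $\Gamma$ in $\cM\cap S'$ with $\tau(W(-1)z)=\exp(-2)\tau(z)$ for $z\in S$. The projection $(1-W(-1))/2$ commutes with $W(\Gamma)$, and on it the two generators anticommute. So there is a homomorphism $\theta\colon M_2\to\cM\cap S'$ with
\[
\tau(\theta(1)z)=c\,\tau(z)\quad(z\in S),\qquad c=(1-\exp(-2))/2 .
\]

Choose such homomorphisms $\theta^{(1)},\dots,\theta^{(N)}$ successively, again enlarging $S$. Then $\sum_i\theta^{(i)}(\cdot)\prod_{l<i}(1-\theta^{(l)}(1))$ is a homomorphism whose unit has trace $1-(1-c)^N$. The diagonal argument gives a unital copy of $M_2$ in $\cM\cap S'$. Since $S$ is arbitrary, $\cM\cap A'$ contains unital copies of all $M_{2^k}$. These contain copies of $M_n$ whose units have trace at least $1-n2^{-k}$. One more diagonal argument completes the proof.
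\end{proof}

We can now move the maps of Lemma \ref{Lchain} into $A$, keeping the norm estimate.

\begin{lem}\label{Lmodel}
Let $A\in\cR$ have {\rm(H)}, and keep the notation of Lemma \ref{Lchain}. For every $\dt>0$ there is an order zero map $\psi\colon D\to A$, with supporting homomorphism $\pi$, such that
\[
\tau(\psi(1_{s,j}))\ge\tau_n(h_{s,j})-\dt,\qquad\|(x-\pi(m(x)))\pi(1)\|\le2\ep\quad(x\in\cF).
\]
\end{lem}

\begin{proof}
Put $\eta=\dt/3$, and take $\phi$ from Lemma \ref{Lchain}(c) with $2/N<\eta$. By Proposition \ref{Pmcduff} and the lifting results recalled in Section 2, there is an order zero map $\alpha\colon M_{nN}\to A_\omega\cap A'$ which induces a unital homomorphism into $A^\omega$. Define $\Lambda\colon A\otimes M_{nN}\to A_\omega$ by $\Lambda(a\otimes z)=a\alpha(z)$. This is an order zero map and an $A$-bimodule map. Its range commutes with $\alpha(1)$, and $\Lambda(y)\Lambda(y')=\alpha(1)\Lambda(yy')$. By uniqueness of the trace on $M_{nN}$, every limit trace satisfies $\tau\circ\Lambda=\tau\circ E_{nN}$.

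Put $\Phi=\Lambda\circ\phi$ and $\Delta_x=(x\otimes1)\phi(1)-\phi(m(x))$. Then
\[
|x\Phi(1)-\Phi(m(x))|^2=\alpha(1)\Lambda(\Delta_x^*\Delta_x)\le\ep^2\alpha(1)\Lambda(\phi(1)^2)=\ep^2\Phi(1)^2 .
\]
Lift $\Phi$ to a sequence of order zero maps $D\to A$. A suitable term $\psi_0$ satisfies
\[
\tau(\psi_0(1_{s,j}))\ge\tau_n(h_{s,j})-2\eta,\qquad|x\psi_0(1)-\psi_0(m(x))|^2\le\ep^2\psi_0(1)^2+\ep^2\eta^2 .
\]
Let $\pi_0$ be its supporting homomorphism and put $\psi=\pi_0(\cdot)(\psi_0(1)-\eta)_+$. This is an order zero map into $A$ which satisfies the trace estimate, and $\pi=\pi_0(\cdot)\chi_\eta(\psi_0(1))$. In the universal representation, a vector $\xi$ in the range of $\pi(1)$ has the form $\psi_0(1)\zeta$ with $\eta\|\zeta\|\le\|\xi\|$. Hence
\[
\|(x-\pi(m(x)))\xi\|^2=\|(x\psi_0(1)-\psi_0(m(x)))\zeta\|^2\le2\ep^2\|\xi\|^2 .\qedhere
\]
\end{proof}

\begin{thm}\label{Tcrit}
Let $A$ be a unital separable simple infinite dimensional \CA. The following are equivalent.

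{\rm(1)} $TR(A)\le1$;

{\rm(2)} $TR(A)<\infty$;

{\rm(3)} $A\in\cA_1\cap\cR$;

{\rm(4)} $A\in\cR$ and $A$ has {\rm(H)}.

\noindent
Moreover, $TR(A)=0$ if and only if these conditions hold and $G(A)=\Aff T(A)$.
\end{thm}

\begin{proof}
By Proposition \ref{PR}, (1) implies (2) and (3). Each of these implies (4), by the same proposition and the remarks in Definition \ref{DH}.

Assume (4). Let $\cF=\cF^*\subset A$ be finite and let $a\in A_+\setminus\{0\}$. Let $\ep>0$ satisfy $2\ep<\inf_\tau d_\tau(a)$. Apply Lemma \ref{Lchain} and put
\[
\beta_{s,j}(\tau)=\tau_n(h_{s,j})/r_s,\qquad\beta_s=\sum_j\beta_{s,j}.
\]
The continuous functions $\beta_{s,j}$ are strictly positive, so they have a common lower bound $\mu>0$. Since $\beta_s(\tau)=\tau(p_s)/(nr_s)$, we have $\beta_s\in G(A)$. Choose $\dt>0$ with $7J_s^2\dt<\ep\mu$ for all $s$, and take $\psi$ and $\pi$ from Lemma \ref{Lmodel}.

Fix $s$ and omit it from the notation. Let $e^j_{il}$ be matrix units for the $j$-th summand $M_r$, and put $b_j=\psi(e^j_{11})$. Then $d_\tau(b_j)\ge\beta_j(\tau)-\dt$. By \eqref{proj}, there is a projection $e\in A$ with
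\[
(1-\ep)\beta(\tau)\le\tau(e)\le(1-\ep)\beta(\tau)+\dt .
\]
Apply Lemma \ref{Lrank} to $h=e$ and the elements $(1-\ep)E_n(h_j)/r$. We obtain mutually orthogonal positive contractions $q_1,\dots,q_J\in eAe$ with
\[
d_\tau(q_j)\le(1-\ep)\beta_j(\tau),\qquad\tau\Big(e-\sum_jq_j\Big)\le(J+1)\dt .
\]

Put $y=\sum_jjq_j$. Its spectrum lies in $[0,J]$, and functions of $y$ will be computed in $eAe$. Choose a partition of unity $k_1,\dots,k_J$ on $[0,J]$ such that $k_j(t)\ne0$ only if $|t-j|<2/3$, or $j=1$ and $t\le1$. Consider a character of the commutative algebra $C^*(e,q_1,\dots,q_J)$ at which $\sum_iq_i>1-1/(3J)$. There exactly one $q_i$ is non-zero and $y\in(i-1/3,i]$, so $k_j(y)=0$ for $j\ne i$. Thus $k_j(y)$ can be non-zero only where $q_j\neq0$ or $e-\sum_iq_i\ge1/(3J)$. It follows that
\[
d_\tau(k_j(y))\le(1-\ep)\beta_j(\tau)+3J(J+1)\dt<\beta_j(\tau)-\dt\le d_\tau(b_j).
\]
By strict comparison, $(k_j(y)-1/4)_+=x_j^*x_j$ for some $x_j\in Ae$ with $x_jx_j^*\in\Her(b_j)$. At most two $k_j$ are non-zero at any point, so $k=\sum_j(k_j-1/4)_+\ge1/2$. Put
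\[
k_j'=(k_j-1/4)_+/k,\qquad v_j=x_jk(y)^{-1/2}.
\]
Then $\sum_jk_j'=1$, $v_j^*v_j=k_j'(y)$ and $v_j\in\overline{b_jA}$.

Define rows over $A$ by
\[
V_j=\big(\pi(e^j_{11})v_j,\dots,\pi(e^j_{r1})v_j\big),\qquad V=\sum_jV_j .
\]
We have $V_i^*V_j=0$ for $i\ne j$, and $V_j^*V_j=k_j'(y)\otimes1_r$. So $V^*V=e\otimes1_r$, and
\[
\rho\colon C([0,J],M_r)\to A,\qquad\rho(f)=Vf(y)V^*,
\]
is a homomorphism. For $x\in\cF$, let $f_x$ be the piecewise linear function which is constant on $[0,1]$ and interpolates the values $f_x(j)=m_j(x)$. By Lemma \ref{Lchain}(b), $\|f_x(t)-m_j(x)\|\le\ep$ whenever $k_j'(t)\ne0$. Since $\pi(m(x))V_j=V_jm_j(x)$,
\begin{equation}\label{glue}
|\pi(m(x))V-Vf_x(y)|^2=\sum_j\big(k_j'\,|m_j(x)-f_x|^2\big)(y)\le\ep^2 .
\end{equation}

Now restore the index $s$. The range of $\rho_s$ lies under $\pi(\sum_j1_{s,j})$. These projections are mutually orthogonal and commute with $\pi(D)$. Put $P=\sum_s\rho_s(1)\le\pi(1)$ and $c_x=\sum_s\rho_s(f_{x,s})\in PAP$. By \eqref{glue} and Lemma \ref{Lmodel}, $\|xP-c_x\|\le3\ep$. Since $\cF=\cF^*$, this gives
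\[
\|Px-xP\|\le3\ep,\qquad\|PxP-c_x\|\le3\ep\qquad(x\in\cF).
\]
Also
\[
\tau(P)=\sum_sr_s\tau(e_s)\ge(1-\ep)\sum_s\tau_n(p_s)\ge1-2\ep ,
\]
so $1-P\lesssim a$. The range of $\bigoplus_s\rho_s$ is a quotient of a member of $\cI_1$. By property (5) of Definition \ref{DC}, it contains an $(\cF,4\ep)$-approximation in $\cI_1$ with unit $P$. This proves (1).

If $G(A)=\Aff T(A)$, then every $\beta_{s,j}$ lies in $G(A)$. We can then run the construction with each pair $(s,j)$ regarded as a chain of length one. The functions $f_x$ are constant, so the $c_x$ lie in a finite dimensional algebra with unit $P$. Hence $TR(A)=0$.

Conversely, let $TR(A)=0$. For self-adjoint $x\in A$, the function $\tau\mapsto\tau(x)$ is then a uniform limit of real linear combinations of traces of projections. As $G(A)$ is a closed linear subspace, it equals $\Aff T(A)$.
\end{proof}

\begin{cor}\label{Cfinite}
The tracial rank of a unital separable simple \CA\ is $0$, $1$ or $\infty$.
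\end{cor}

\section{Tensor Products}

Throughout this section, $A$ and $B$ are arbitrary unital separable simple \CA s and $i\in\{0,1\}$. We settle three questions.

(1) If $A\in\cA_i$, and $B$ is infinite dimensional with $TR(B)\le i$, must $TR(A\otimes B)\le i$?

(2) For which pairs is $A\otimes B\in\cA_i$?

(3) For which pairs is $TR(A\otimes B)\le i$?

\begin{prop}\label{Pabsorb}
If $A\in\cA_i$, and $B$ is infinite dimensional with $TR(B)\le i$, then $TR(A\otimes B)\le i$.
\end{prop}

\begin{proof}
By Theorem \ref{TLin}(a) we may assume that $A$ is infinite dimensional. By Corollary \ref{Cfinite}, it suffices to show that $TR(A\otimes B)\le2i$. Let $\cF_A\subset A$ and $\cF_B\subset B$ be finite sets of contractions, and let $d\in(A\otimes B)_+\setminus\{0\}$.

By Kirchberg's slice lemma (\cite[Lemma 4.1.9]{R2}), there are non-zero $a\in A_+$ and $b\in B_+$ with $a\otimes b\lesssim d$. Choose $K$ with $1_A\lesssim a\otimes1_K$, and put $\eta=K^{-1}\inf_{\tau\in T(B)}d_\tau(b)>0$. If $e$ is a projection in a matrix algebra over $B$ with $\tau(e)<\eta$ on $T(B)$, then $1_K\otimes e\lesssim b$ by strict comparison. Hence
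\begin{equation}\label{small}
1_A\otimes e\lesssim a\otimes1_K\otimes e\lesssim a\otimes b\lesssim d .
\end{equation}

Let $L>3/\eta$ and choose $a_0\in A_+\setminus\{0\}$ with $a_0\otimes1_L\lesssim1_A$. Apply Lemma \ref{Lcancel} to $A$, $Q$ and $a_0$, and tensor the resulting subalgebra with $1_L$. We obtain an integer $n$ and an arbitrarily good approximation $C_1\in\cI_i$ for $\cF_A\otimes1_n$ in $A\otimes M_n$. Its unit $p_1$ satisfies $1-p_1\lesssim1_A\otimes q$ for a projection $q\in M_n$ with $\tr_n(q)=1/L$.

By Theorem \ref{TLin}(c), there is a homomorphism $\theta\colon M_n\to B$ which commutes with $\cF_B$ as closely as we wish and has $\tau(1-\theta(1))<\eta/3$. Put $B_0=\theta(e_{11})B\theta(e_{11})$, and identify $\theta(1)B\theta(1)$ with $M_n\otimes B_0$. For $y\in\cF_B$, both $y\theta(1)$ and $\theta(1)y$ are close to $1_n\otimes y_0$, where $y_0=\theta(e_{11})y\theta(e_{11})$. Since $TR(B_0)\le i$, there is an arbitrarily good approximation $C_2\in\cI_i$ in $B_0$ for the $y_0$, whose unit $p_2$ satisfies $n\tau(1_{B_0}-p_2)<\eta/3$ on $T(B)$.

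The algebra
\[
C_1\otimes C_2\subset A\otimes M_n\otimes B_0\subset A\otimes B
\]
belongs to $\cH_{2i}$. It is an arbitrarily good approximation for the elements $x\otimes y$ with $x\in\cF_A$ and $y\in\cF_B$. Finally, $1-p_1\otimes p_2\lesssim1_A\otimes e$, where
\[
e=(1-\theta(1))\oplus\big(1_n\otimes(1_{B_0}-p_2)\big)\oplus(q\otimes p_2).
\]
Since $\tau(e)<\eta$, \eqref{small} gives $1-p_1\otimes p_2\lesssim d$.
\end{proof}

\begin{thm}\label{Trational}
$A\otimes B\in\cA_i$ if and only if $A\in\cA_i$ and $B\in\cA_i$.
\end{thm}

\begin{proof}
If $A,B\in\cA_i$, apply Proposition \ref{Pabsorb} to $A$ and $B\otimes Q$. Conversely, if $A\otimes(B\otimes Q)\in TA\cI_i$, then $A\in\cA_i$ by Theorem \ref{Tcancel}. By symmetry, $B\in\cA_i$.
\end{proof}

\begin{thm}\label{Tmain}
Suppose that $A\otimes B$ is infinite dimensional. The following are equivalent.

{\rm(1)} $TR(A\otimes B)\le1$;

{\rm(2)} $TR(A\otimes B)<\infty$;

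{\rm(3)} $A,B\in\cA_1$, the algebra $A\otimes B$ has strict comparison, and $G(A\otimes B)$ is a linear subspace of $\Aff T(A\otimes B)$.

\noindent
Moreover, $TR(A\otimes B)=0$ if and only if {\rm(3)} holds with $G(A\otimes B)=\Aff T(A\otimes B)$.
\end{thm}

\begin{proof}
By Theorem \ref{Trational}, (3) says that $A\otimes B\in\cA_1\cap\cR$. Apply Theorem \ref{Tcrit}.
\end{proof}

\begin{rem}
Neither of the last two conditions in (3) can be omitted. For $A=B=\cZ$ only the condition on $G$ fails. If $B=\C$ and $A$ is Toms' AH-algebra \cite{To}, for which $K_0(A)=\mathbb Q$ and $A\otimes Q$ is an AI-algebra, only strict comparison fails. Nor can strict comparison be replaced by $\cZ$-stability, in view of \cite{NW}.
\end{rem}

\begin{cor}
If $TR(A)$ and $TR(B)$ are finite, then
\[
TR(A\otimes B)=\max\{TR(A),TR(B)\}.
\]
\end{cor}

\begin{proof}
By Theorem \ref{TLin}(a), we may assume that both algebras are infinite dimensional. The inequality $\le$ follows from Corollary \ref{Cfinite} and Proposition \ref{Pabsorb}. It remains to show that $TR(A\otimes B)=0$ forces $TR(A)=0$. In this case $A\in\cA_0$ by Theorem \ref{Tcancel}. By Lemma \ref{Lcancel}, applied to $A$, $Q$ and $\cI_0$, the traces of projections in matrix algebras over $A$ span a dense subspace of $\Aff T(A)$. Since $A\in\cR$, this gives $G(A)=\Aff T(A)$, and Theorem \ref{Tcrit} applies.
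\end{proof}

The resulting descriptions of $\cA_1$ are collected below. They extend \cite[Theorem 5.6]{LS} to all unital separable simple \CA s.

\begin{thm}\label{Tsummary}
For a unital separable simple \CA\ $A$, the following are equivalent. Here $B$ ranges over unital separable simple \CA s.

{\rm(1)} $A\in\cA_1$;

{\rm(2)} $TR(A\otimes B)\le1$ for every infinite dimensional $B$ of finite tracial rank;

{\rm(3)} $TR(A\otimes B)<\infty$ for some $B$;

{\rm(4)} $A\otimes B\in\cA_1$ for some $B$;

{\rm(5)} $A\otimes B\in\cA_1$ for every $B\in\cA_1$.

\noindent
The equivalence fails if any further algebra $B$ is admitted in {\rm(2)} or in {\rm(5)}.
\end{thm}

\begin{proof}
Corollary \ref{Cfinite} and Proposition \ref{Pabsorb} give (1) $\Rightarrow$ (2). Taking $B=Q$ gives (2) $\Rightarrow$ (3) and (5) $\Rightarrow$ (4). Corollary \ref{Cfinite} gives (3) $\Rightarrow$ (4). Theorem \ref{Trational} gives (4) $\Rightarrow$ (1) and (1) $\Rightarrow$ (5).

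For the last assertion, the case $A=\C$ shows that $B$ must have finite tracial rank in (2) and must belong to $\cA_1$ in (5). The case $A=\cZ$ excludes matrix algebras from (2), since $M_n(\cZ)\notin\cR$.
\end{proof}

\end{document}
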